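# Logics for Epistemic Actions: Completeness by Induction on Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Baltag, Moss and Solecki that their system for $\mathcal L_1(\Sigma)$, the logic of epistemic actions with common knowledge, is sound and complete, and that the logic has the finite model property and is decidable. We filtrate through all sentences up to a given length and prove the Truth Lemma by induction on the number of symbols. The proof needs no rewriting, normal forms, weighted complexity measure, Fischer–Ladner closure, or composition of action models. It also gives strong completeness for $\mathcal L_0(\Sigma)$ and the K45 and S5 versions of the theorem.

## 1 Introduction

Dynamic epistemic logic adds to modal logic sentences $[\pi]\varphi$, read "after the action $\pi$, $\varphi$ holds." Without common knowledge, the actions can be eliminated by reduction axioms, a method going back to Plaza [12]. With common knowledge they cannot. Baltag, Moss and Solecki [5, 6] therefore introduced an induction principle, the Action Rule, and proved the resulting system complete. We prove their theorem again, for the language and proof system of [6] and for an arbitrary action signature.

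Most of the labor in the existing proofs goes into setting up the induction. For a public announcement of $\psi$, the reduction axiom for knowledge is
$$[!\psi]\Box\varphi\leftrightarrow(\psi\to\Box[!\psi]\varphi).$$
The right side is longer than the left. So one designs an ordering in which it is smaller, and in which merging two actions into one also goes down. One then designs a set of sentences closed under all these steps, and proves that it is finite.

Three observations make this unnecessary.

1. The right side of a reduction axiom need not be smaller. It suffices that it be built, by operations which the Truth Lemma respects, from shorter sentences. Above, these are $\psi$ and $[!\psi]\varphi$.
2. Actions need not be merged. We leave a prefix $[a_1]\cdots[a_k]$ as it stands and look at the first connective after it.
3. Replacing an action by one which an agent considers possible does not change the length of a sentence.

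Hence ordinary length serves as the ordering. The set of all sufficiently short sentences in a finite vocabulary serves as the closure.

**Contents of this paper.** Sections 2–4 give the definitions and check the axioms. Section 5 restates the axioms and the Action Rule for strings of actions, and finishes soundness. Section 6 proves completeness. The proof of the main result, Theorem 6.5, assumes only elementary propositional and modal reasoning. We do not treat the normal form theorem or the expressivity results of [6].

**Comparison with other work.** The proof in [6] passes to an auxiliary language with a rewriting system, and proves termination by an exponential interpretation. It justifies rewriting inside actions by syntactic bisimulations, characterizes the normal forms, and defines a closure by recursion on the termination order. None of these steps occurs below. Its final step adapts Kozen and Parikh's proof for PDL [10]. We keep that idea: our finite model is built as in [10], and we apply the Action Rule to disjunctions of states as in [5, 6].

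The textbook proof of van Ditmarsch, van der Hoek and Kooi [9, Chapter 7], for S5 actions, is the closest to ours. It already avoids term rewriting. It still uses a weighted complexity measure with its list of inequalities, composition of action models, and a specially defined closure. Van Benthem, van Eijck and Kooi [7] obtain reduction axioms by enlarging the static language to PDL, so their theorem concerns a different system. Wang and Aucher [13] avoid reduction by changing the axioms, in a language without common knowledge.

Carrying a sequence of actions is a known device. It appears in decision procedures [1, 11] and in the Truth Lemma for arbitrary announcements in [2]. Balbiani and van Ditmarsch [3] explain that the induction in [2] must also take account of the sentences in the sequence, and they replace sequences by a weighted size. What we add is the observation that sequences allow unweighted length to supply both the induction and the finite closure, even with common knowledge.

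## 2 Definitions

Fix a set of atomic sentences $p$ and a set of agents $A$. The letter $C$ denotes a finite set of agents. (Finiteness is needed for the Mix Axiom below to be a sentence.)

A *state model* $S$ is a set of states with a relation $\xrightarrow{A}$ for each agent and a valuation of the atomic sentences. We write $\to_C^*$ for the reflexive-transitive closure of $\bigcup_{A\in C}\xrightarrow{A}$, here and in any other structure with such relations.

An *action signature* is a finite set $\Sigma=\{\sigma_1,\dots,\sigma_n\}$ of *action types*, with a relation $\xrightarrow{A}$ for each agent. We fix one. Given subsets $P_1,\dots,P_n$ of $S$, the *update product* $S\otimes(P_1,\dots,P_n)$ has as states the pairs $(s,\sigma_j)$ with $s\in P_j$. Such a pair satisfies the same atomic sentences as $s$, and
$$(s,\sigma_i)\xrightarrow{A}(t,\sigma_j)\quad\text{iff}\quad s\xrightarrow{A}t\text{ and }\sigma_i\xrightarrow{A}\sigma_j .$$

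## 3 The languages $\mathcal L_1(\Sigma)$ and $\mathcal L_0(\Sigma)$

### 3.1 Syntax and semantics

The sentences and programs of $\mathcal L_1(\Sigma)$ [4, 6] are
$$\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\Box_A\varphi\mid\Box_C^*\varphi\mid[\pi]\varphi,$$
$$\pi::=\mathsf{skip}\mid\mathsf{crash}\mid\sigma_i\varphi_1\cdots\varphi_n\mid\pi\cup\pi\mid\pi;\pi .$$
The fragment $\mathcal L_0(\Sigma)$ omits $\Box_C^*$. We use the usual abbreviations, including $\bot=\neg\top$, $\Diamond_A=\neg\Box_A\neg$ and $\langle\pi\rangle=\neg[\pi]\neg$. Programs $\sigma_i\vec\psi$ are *basic actions*, denoted by $a$.

The operators $\Box_A$ and $\Box_C^*$ quantify universally along $\xrightarrow{A}$ and $\to_C^*$. A program $\pi$ assigns to each model $S$ a model $S(\pi)$ and a relation $\pi_S\subseteq S\times S(\pi)$. A state $s$ satisfies $[\pi]\varphi$ when all its $\pi_S$-successors satisfy $\varphi$ in $S(\pi)$. The assignments are as follows.

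- For $\mathsf{skip}$, take $S$ and the identity. For $\mathsf{crash}$, take the empty model and relation.
- For $\sigma_i\vec\psi$, take $S\otimes(P_1,\dots,P_n)$, where $P_j$ is the truth set of $\psi_j$ in $S$. Relate $s$ to $(s,\sigma_i)$ whenever this pair is a state.
- For $\pi;\rho$, take $S(\pi)(\rho)$ and the relation $\pi_S$ followed by $\rho_{S(\pi)}$.
- For $\pi\cup\rho$, take the disjoint union of $S(\pi)$ and $S(\rho)$, and the union of the two relations.

We write $\models\varphi$ if $\varphi$ holds at every state of every model.

### 3.2 A basic property

A *generated submodel* is a subset closed under all $\xrightarrow{A}$, with the induced structure.

**Lemma 3.1.** *If $S$ is a generated submodel of $T$, then each $s\in S$ satisfies the same sentences in $S$ and in $T$.*

*Proof.* Use structural induction, proving simultaneously that $S(\pi)$ is a generated submodel of $T(\pi)$ and that each $s\in S$ has the same successors under $\pi_S$ and $\pi_T$. For $a=\sigma_i\vec\psi$, the hypothesis on $\vec\psi$ says that $S(a)$ consists of the states of $T(a)$ with first coordinate in $S$. This set is closed under arrows. All other cases are immediate from the definitions. ∎

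## 4 The logical system

The system of [6] contains all propositional tautologies and modus ponens. For each box $\Box$ among $\Box_A$, $\Box_C^*$ and $[\pi]$, it contains necessitation and the normality axiom $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$. Its other axioms are these.

| Name | Axiom |
|---|---|
| Atomic Permanence | $[\sigma_i\vec\psi]p\leftrightarrow(\psi_i\to p)$ |
| Partial Functionality | $[\sigma_i\vec\psi]\neg\varphi\leftrightarrow(\psi_i\to\neg[\sigma_i\vec\psi]\varphi)$ |
| Action-Knowledge | $[\sigma_i\vec\psi]\Box_A\varphi\leftrightarrow(\psi_i\to\bigwedge\{\Box_A[\sigma_j\vec\psi]\varphi:\sigma_i\xrightarrow{A}\sigma_j\})$ |
| Mix | $\Box_C^*\varphi\to\varphi\wedge\bigwedge_{A\in C}\Box_A\Box_C^*\varphi$ |
| Skip | $[\mathsf{skip}]\varphi\leftrightarrow\varphi$ |
| Crash | $[\mathsf{crash}]\bot$ |
| Composition | $[\pi][\rho]\varphi\leftrightarrow[\pi;\rho]\varphi$ |
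| Choice | $[\pi\cup\rho]\varphi\leftrightarrow[\pi]\varphi\wedge[\rho]\varphi$ |

There is one more rule. A *simple action* is a program built by composition from *factors*, each of which is a basic action, $\mathsf{skip}$ or $\mathsf{crash}$. Put
$$\mathrm{Pre}(\mathsf{skip})=\top,\quad\mathrm{Pre}(\mathsf{crash})=\bot,\quad\mathrm{Pre}(\sigma_i\vec\psi)=\psi_i,\quad\mathrm{Pre}(\alpha;\beta)=\langle\alpha\rangle\mathrm{Pre}(\beta).$$
The arrows between simple actions are generated by three clauses:

- $\mathsf{skip}\xrightarrow{A}\mathsf{skip}$;
- $\sigma_i\vec\psi\xrightarrow{A}\sigma_j\vec\psi$ when $\sigma_i\xrightarrow{A}\sigma_j$;
- $\alpha;\beta\xrightarrow{A}\alpha';\beta'$ when $\alpha\xrightarrow{A}\alpha'$ and $\beta\xrightarrow{A}\beta'$.

**Action Rule.** Let $\alpha$ be simple, and let a sentence $\chi_\beta$ be given for each $\beta$ with $\alpha\to_C^*\beta$. From the premises
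$$\chi_\beta\to[\beta]\varphi,\qquad\chi_\beta\wedge\mathrm{Pre}(\beta)\to\Box_A\chi_\gamma\quad(A\in C,\ \beta\xrightarrow{A}\gamma)$$
for all these $\beta$, infer $\chi_\alpha\to[\alpha]\Box_C^*\varphi$.

We write $\vdash\varphi$ for provability. The system for $\mathcal L_0(\Sigma)$ omits everything that mentions $\Box_C^*$.

We write $\varphi\equiv\psi$, and say *equivalent*, when $\varphi\leftrightarrow\psi$ is provable without the Action Rule. By normality and necessitation, every box is monotone, distributes over finite conjunctions, and respects $\equiv$. We never replace equivalents inside a program.

### 4.1 Soundness of the axioms

**Proposition 4.1.** *The axioms are valid, and the rules other than the Action Rule preserve validity.*

*Proof.* Consider the first three axioms in the table at a state $s$. If $s\not\models\psi_i$, both sides of each are true. Otherwise $s\models[\sigma_i\vec\psi]\theta$ iff $(s,\sigma_i)\models\theta$, and this gives the first two. It also gives the third, because the $A$-successors of $(s,\sigma_i)$ are the pairs $(t,\sigma_j)$ with $s\xrightarrow{A}t$, $\sigma_i\xrightarrow{A}\sigma_j$ and $t\models\psi_j$.

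Choice follows from Lemma 3.1, since the summands of a disjoint union are generated submodels. The rest is immediate from the semantics. ∎

In particular, equivalent sentences have the same truth sets.

## 5 The Action Rule

### 5.1 Words

A *word* is a finite sequence $w=a_1\cdots a_k$ of basic actions, and $\varepsilon$ is the empty word. We abbreviate
$$[w]\varphi=[a_1]\cdots[a_k]\varphi,\qquad\mathrm{pre}(w)=\neg[w]\bot .$$
A *variant* of $w$ is obtained by changing the action types of its letters, keeping their argument lists. We write $w\xrightarrow{A}v$ if $v$ is a variant of $w$ and there is an $A$-arrow in each position. Thus $\varepsilon\xrightarrow{A}\varepsilon$ for every $A$.

Partial Functionality with $\varphi=\top$ gives
$$[a]\bot\equiv\neg\mathrm{Pre}(a).\tag{1}$$

**Lemma 5.1.** *For every word $w$:*

1. $[w]p\equiv\mathrm{pre}(w)\to p$;
2. $[w]\neg\varphi\equiv\mathrm{pre}(w)\to\neg[w]\varphi$;
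3. $[w]\Box_A\varphi\equiv\mathrm{pre}(w)\to\bigwedge\{\Box_A[v]\varphi:w\xrightarrow{A}v\}$.

*Proof.* First, $[a]$ distributes over binary disjunctions. Indeed, under the assumption $\mathrm{Pre}(a)$ it commutes with $\neg$ and $\wedge$, and under $\neg\mathrm{Pre}(a)$ every $[a]\theta$ follows by (1).

Each claim has the form $[w]\theta\equiv[w]\bot\vee R_w$, where $R_w$ is the consequent on the right. This is trivial for $w=\varepsilon$. The corresponding axiom, applied to each conjunct in case 3, gives $[a]R_w\equiv[a]\bot\vee R_{aw}$. So the claim for $w$ yields
$$[aw]\theta\equiv[aw]\bot\vee[a]\bot\vee R_{aw}\equiv[aw]\bot\vee R_{aw},$$
since $[a]\bot$ implies $[aw]\bot$. ∎

Applying $[v]$ to the Mix Axiom and using part 3, we obtain the following theorems for $A\in C$ and $v\xrightarrow{A}u$:
$$[v]\Box_C^*\varphi\to[v]\varphi,\qquad[v]\Box_C^*\varphi\wedge\mathrm{pre}(v)\to\Box_A[u]\Box_C^*\varphi.\tag{2}$$

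**Action Rule for words.** Let a sentence $\chi_v$ be given for each $v$ with $w\to_C^*v$. From the premises
$$\chi_v\to[v]\varphi,\qquad\chi_v\wedge\mathrm{pre}(v)\to\Box_A\chi_u\quad(A\in C,\ v\xrightarrow{A}u)\tag{3}$$
for all these $v$, infer $\chi_w\to[w]\Box_C^*\varphi$.

**Lemma 5.2.** *The two forms of the Action Rule are interderivable over the rest of the system.*

*Proof.* By Composition, $[\alpha]\theta$ is equivalent to $\theta$ prefixed by the boxes of the factors of $\alpha$. If one factor is $\mathsf{crash}$, this is provable, and so the conclusion of the rule for $\alpha$ is provable without the rule.

Otherwise let $\bar\alpha$ be the word of basic factors of $\alpha$. Every word arises in this way, with $\varepsilon=\overline{\mathsf{skip}}$. By Skip, $[\alpha]\theta\equiv[\bar\alpha]\theta$. An induction on $\alpha$, using Skip, (1) and Composition, gives $\mathrm{Pre}(\alpha)\equiv\langle\alpha\rangle\top$. Hence $\mathrm{Pre}(\alpha)\equiv\mathrm{pre}(\bar\alpha)$.

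Arrows change only the types of basic factors. So $\beta\mapsto\bar\beta$ is a bijection from $\{\beta:\alpha\to_C^*\beta\}$ to $\{v:\bar\alpha\to_C^*v\}$ which preserves and reflects arrows. The rules for $\alpha$ and $\bar\alpha$ therefore have equivalent premises and equivalent conclusions. ∎

### 5.2 Soundness of the Action Rule

Fix $w$, $C$, $\varphi$ and a model $S$, and put $W=\{v:w\to_C^*v\}$. Call a family $(X_v)_{v\in W}$ of subsets of $S$ *invariant* if, whenever $s\in X_v$:

- $s\models[v]\varphi$;
- if $s\models\mathrm{pre}(v)$, $A\in C$, $s\xrightarrow{A}t$ and $v\xrightarrow{A}u$, then $t\in X_u$.

**Lemma 5.3.** *If $(X_v)$ is invariant, then every state in $X_w$ satisfies $[w]\Box_C^*\varphi$.*

*Proof.* Let $w=a_1\cdots a_k$ and $T=S(a_1)\cdots(a_k)$. The model $T$ depends only on the argument lists of the $a_i$, so it is the same for all variants of $w$. Its states are tuples $(s,\sigma_{j_1},\dots,\sigma_{j_k})$. We write such a tuple as $(s,v)$, where $v$ is the variant with these types. Then $(s,v)\xrightarrow{A}(t,u)$ iff $s\xrightarrow{A}t$ and $v\xrightarrow{A}u$.

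By the semantics, $s\models[v]\theta$ iff $(s,v)$ either is not a state of $T$ or satisfies $\theta$. Taking $\theta=\bot$, we see that $(s,v)$ is a state iff $s\models\mathrm{pre}(v)$.

Let $Z$ be the set of states $(s,v)$ of $T$ with $v\in W$ and $s\in X_v$. Invariance implies that $\varphi$ holds throughout $Z$ and that $Z$ is closed under $\xrightarrow{A}$ for $A\in C$. So $\Box_C^*\varphi$ holds throughout $Z$, and the claim follows. ∎

**Proposition 5.4.** *If $\vdash\varphi$, then $\models\varphi$.*

*Proof.* If the premises (3) are valid, then in any model the truth sets of the $\chi_v$ form an invariant family. So the conclusion is valid by Lemma 5.3. Now use Lemma 5.2 and Proposition 4.1. ∎

## 6 Completeness theorems

**The ideas.** Every sentence either has the form $[w]\Box_C^*\varphi$, or reduces in one step to a combination of shorter sentences and their boxes. For $\mathcal L_0(\Sigma)$ only the second case arises. For $\mathcal L_1(\Sigma)$ we must also show that truth and provability of $[w]\Box_C^*\varphi$ agree in a finite model. Lemma 5.3 gives one direction and the Action Rule gives the other.

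### 6.1 Reduction to shorter sentences

The *length* $|\cdot|$ of a sentence, program or word is its number of symbols, including those inside basic actions, with brackets not counted. Each of
$$\top,\quad p,\quad\neg,\quad\wedge,\quad\Box_A,\quad\Box_C^*,\quad\mathsf{skip},\quad\mathsf{crash},\quad\sigma_i,\quad\cup,\quad;$$
is one symbol. Thus $|[\pi]\varphi|=|\pi|+|\varphi|$, and variants of a word have the same length.

The *vocabulary* of a sentence is the set of atomic sentences and operators $\Box_A$, $\Box_C^*$ occurring anywhere in it. We say that $\theta$ is *below* $\chi$ if $\theta$ is shorter than $\chi$ and its vocabulary is contained in that of $\chi$. We count $\top$ as a Boolean combination of any sentences.

**Lemma 6.1.**

1. *If $v$ is a variant of $w$, then $\mathrm{pre}(v)$ is equivalent to a Boolean combination of sentences below $[w]\xi$, whatever $\xi$ is.*
2. *If $\chi$ is not of the form $[w]\Box_C^*\varphi$, then it is equivalent to a Boolean combination of sentences $p$, $\theta$ and $\Box_A\theta$, where $\theta$ is below $\chi$, and $p$ and $\Box_A$ are in the vocabulary of $\chi$.*

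*Proof.* For part 1, note that $\mathrm{pre}(\varepsilon)\equiv\top$. If $v=ua$ with $a=\sigma_i\vec\psi$, then $\mathrm{pre}(v)\equiv\neg[u]\neg\psi_i$ by (1). The sentence $[u]\neg\psi_i$ is below $[w]\xi$, because
$$|[u]\neg\psi_i|\le|u|+|a|=|w|<|[w]\xi| .$$

For part 2, write $\chi=[w]\xi$ with the word $w$ as long as possible. The table lists all cases. Each line follows from Lemma 5.1 or by applying $[w]$ to an axiom and reasoning modally.

| $\xi$ | $[w]\xi$ is equivalent to |
|---|---|
| $\top$ or $[\mathsf{crash}]\varphi$ | $\top$ |
| $p$ | $\mathrm{pre}(w)\to p$ |
| $\neg\varphi$ | $\mathrm{pre}(w)\to\neg\,\underline{[w]\varphi}$ |
| $\varphi\wedge\psi$ | $\underline{[w]\varphi}\wedge\underline{[w]\psi}$ |
| $\Box_A\varphi$ | $\mathrm{pre}(w)\to\bigwedge\{\Box_A\,\underline{[v]\varphi}:w\xrightarrow{A}v\}$ |
| $[\mathsf{skip}]\varphi$ | $\underline{[w]\varphi}$ |
| $[\pi;\rho]\varphi$ | $\underline{[w][\pi][\rho]\varphi}$ |
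| $[\pi\cup\rho]\varphi$ | $\underline{[w][\pi]\varphi}\wedge\underline{[w][\rho]\varphi}$ |

Each underlined sentence has lost at least one symbol of $\xi$, and so is below $\chi$. Part 1 takes care of $\mathrm{pre}(w)$. ∎

### 6.2 Strong completeness for $\mathcal L_0(\Sigma)$

Here $\Gamma\vdash\varphi$ means that $\bigwedge\Gamma_0\to\varphi$ is provable in the system for $\mathcal L_0(\Sigma)$, for some finite $\Gamma_0\subseteq\Gamma$. Also, $\Gamma\models\varphi$ means that every state satisfying $\Gamma$ satisfies $\varphi$.

**Theorem 6.2.** *In $\mathcal L_0(\Sigma)$, $\Gamma\vdash\varphi$ iff $\Gamma\models\varphi$.*

*Proof.* By Lemma 6.1 and induction on length, each sentence of $\mathcal L_0(\Sigma)$ is equivalent to one without programs. The derivations involved stay within $\mathcal L_0(\Sigma)$. For sentences without programs, the assertion follows from soundness and the standard fact that multimodal K is strongly complete for the class of all Kripke models. ∎

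### 6.3 Weak completeness for $\mathcal L_1(\Sigma)$

Fix a sentence $\varphi_0$ of length $N$. Let $\Delta$ be the set of **all** sentences of length at most $N$ whose vocabulary is contained in that of $\varphi_0$. Since $\Sigma$ is finite, so is $\Delta$.

A sentence is *consistent* if its negation is not provable. Form all conjunctions which contain, for each $\delta\in\Delta$, exactly one of $\delta$ and $\neg\delta$ as the corresponding conjunct. Let $F$ be the set of the consistent ones. By propositional logic, $\vdash\bigvee F$.

For $s\in F$, write $s\vdash\theta$ for $\vdash s\to\theta$. If $\theta\in\Delta$, exactly one of $s\vdash\theta$ and $s\vdash\neg\theta$ holds. We make $F$ into a state model by
$$s\models p\ \text{ iff }\ s\vdash p,\qquad s\xrightarrow{A}t\ \text{ iff }\ s\wedge\Diamond_At\text{ is consistent}.$$

**Lemma 6.3.** *Let $s\in F$.*

1. *For any $\theta$: if $t\vdash\theta$ for all $t$ with $s\xrightarrow{A}t$, then $s\vdash\Box_A\theta$.*
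2. *For $\theta\in\Delta$: if $s\vdash\Box_A\theta$ and $s\xrightarrow{A}t$, then $t\vdash\theta$.*

*Proof.* For part 1, we have $\vdash\Box_A\bigvee F$, and $s\vdash\Box_A\neg t$ for each $t$ that is not an $A$-successor of $s$. So $s\vdash\Box_A\bigvee\{t:s\xrightarrow{A}t\}$, and this disjunction provably implies $\theta$.

For part 2, if the conclusion fails then $t\vdash\neg\theta$. Then $s\wedge\Diamond_At$ implies $\Box_A\theta\wedge\Diamond_A\neg\theta$ and is inconsistent. ∎

Call a sentence $\theta$ *correct* if $s\vdash\theta$ for each $s\in F$ where $\theta$ is true, and $s\vdash\neg\theta$ for each $s\in F$ where it is false. The correct sentences are closed under Boolean combinations. They are also closed under $\equiv$, by Proposition 4.1. Since states are consistent, a correct $\theta$ satisfies
$$s\models\theta\quad\text{iff}\quad s\vdash\theta\qquad(s\in F).\tag{4}$$
Conversely, if $\theta\in\Delta$, then (4) implies that $\theta$ is correct.

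**Lemma 6.4 (Truth Lemma).** *Every $\chi\in\Delta$ is correct.*

*Proof.* We use induction on the length of $\chi$. All sentences below $\chi$ belong to $\Delta$, and so are correct.

*Case 1: $\chi$ is not of the form $[w]\Box_C^*\varphi$.* It is enough to show that the sentences $p$ and $\Box_A\theta$ in Lemma 6.1(2) are correct. They belong to $\Delta$, so we check (4). For $p$ it holds by definition. For $\Box_A\theta$ it follows from Lemma 6.3 and (4) for $\theta$.

*Case 2: $\chi=[w]\Box_C^*\varphi$, with $w$ possibly empty.* Let $v$ and $u$ range over the words reachable from $w$ by $\to_C^*$, and put $\kappa_v=[v]\Box_C^*\varphi$. Since $v$ is a variant of $w$, we have $\kappa_v\in\Delta$. The sentence $[v]\varphi$ is below $\chi$, hence correct. By Lemma 6.1(1), $\mathrm{pre}(v)$ is also correct. We check the two directions of (4) for $\chi=\kappa_w$.

*From provability to truth.* We claim that the sets $X_v=\{s:s\vdash\kappa_v\}$ form an invariant family. Let $s\in X_v$. By (2), $s\vdash[v]\varphi$, and so $s\models[v]\varphi$. Suppose next that $s\models\mathrm{pre}(v)$, $A\in C$, $s\xrightarrow{A}t$ and $v\xrightarrow{A}u$. Then $s\vdash\mathrm{pre}(v)$, so $s\vdash\Box_A\kappa_u$ by (2), and $t\in X_u$ by Lemma 6.3(2). This proves the claim. By Lemma 5.3, $s\vdash\chi$ implies $s\models\chi$.

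*From truth to provability.* Put
$$\chi_v=\bigvee\{s\in F:s\models\kappa_v\}.$$
We prove the premises (3) one disjunct at a time. Let $s\models\kappa_v$. Since the sentences (2) are valid, $s\models[v]\varphi$, and so $s\vdash[v]\varphi$. This gives the first premise.

For the second, let $A\in C$ and $v\xrightarrow{A}u$. If $s\not\models\mathrm{pre}(v)$, then $s\vdash\neg\mathrm{pre}(v)$. Otherwise, by (2), every $A$-successor of $s$ satisfies $\kappa_u$ and is therefore a disjunct of $\chi_u$. Then $s\vdash\Box_A\chi_u$ by Lemma 6.3(1). In both cases $s\vdash\mathrm{pre}(v)\to\Box_A\chi_u$.

The Action Rule for words now gives $\vdash\chi_w\to\chi$. Hence $s\models\chi$ implies $s\vdash\chi$. ∎

**Theorem 6.5 (Completeness; Baltag, Moss and Solecki).** *For every sentence $\varphi$ of $\mathcal L_1(\Sigma)$, $\vdash\varphi$ iff $\models\varphi$. Every satisfiable sentence has a finite model, and validity is decidable.*

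*Proof.* Soundness is Proposition 5.4. Let $\varphi_0$ be consistent, and form $\Delta$ and $F$ as above. Since $\vdash\bigvee F$, not every $s\in F$ has $s\vdash\neg\varphi_0$. As $\varphi_0\in\Delta$, some $s$ has $s\vdash\varphi_0$, and then $s\models\varphi_0$ by the Truth Lemma. Taking $\varphi_0=\neg\varphi$ for an unprovable $\varphi$ gives completeness.

A satisfiable $\varphi_0$ is consistent by soundness, so it has a model with at most $2^{|\Delta|}$ states. This bound is computable from $\varphi_0$. Only the atomic sentences and agents mentioned in $\varphi_0$ affect its truth, and truth in a finite model can be computed from the clauses of Section 3.1. So a finite search decides satisfiability, and hence validity. ∎

### 6.4 Extensions of the completeness theorem

**K45 and S5.** Suppose that the relations of $\Sigma$ are transitive and Euclidean, and add the axioms
$$\Box_A\varphi\to\Box_A\Box_A\varphi,\qquad\neg\Box_A\varphi\to\Box_A\neg\Box_A\varphi .$$
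Then Theorem 6.5 holds over transitive Euclidean models. If the relations of $\Sigma$ are also reflexive and we add $\Box_A\varphi\to\varphi$, it holds over models whose relations are equivalences. Soundness persists because these classes of models are closed under $S\mapsto S(\pi)$.

For completeness, let $G$ be the finite set of agents mentioned in $\varphi_0$, alone or in a group. Form the states of $F$ from the larger set $\Delta\cup\{\Box_A\theta:\theta\in\Delta,\ A\in G\}$. For $A\in G$, let $K_A(s)=\{\theta\in\Delta:s\vdash\Box_A\theta\}$, and use the usual relation
$$s\xrightarrow{A}t\quad\text{iff}\quad K_A(s)=K_A(t)\text{ and }t\vdash\theta\text{ for all }\theta\in K_A(s).$$
Give the other agents the identity relation. These relations are transitive and Euclidean, and they are reflexive in the S5 case.

For $A\in G$, Lemma 6.3(2) now holds by definition. If $s\wedge\Diamond_At$ is consistent, then $s\xrightarrow{A}t$: the two added axioms give $K_A(s)=K_A(t)$, and the second condition follows as in the original proof of Lemma 6.3(2). So the proof of Lemma 6.3(1) still applies. The Truth Lemma uses nothing about the arrows beyond Lemma 6.3 for $A\in G$.

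**Families of signatures.** Suppose that basic actions may come from any member of a possibly infinite family of signatures. A variant now changes each letter within its own signature. In defining $\Delta$, allow only the finitely many signatures that occur in $\varphi_0$. The proof is otherwise unchanged.

**Endnotes.** A member of $\Delta$, written in Polish notation with a symbol for $[\cdot]$, has at most $2N$ symbols. So $|\Delta|\le(N+n+9)^{2N}$, and for fixed $\Sigma$ our model has $2^{2^{O(N\log N)}}$ states. For the language with event models in the syntax, Charrier and Schwarzentruber [8] show that satisfiability is 2EXPTIME-complete.

## References

[1] G. Aucher and F. Schwarzentruber. On the complexity of dynamic epistemic logic. *Proceedings of TARK*, 2013. arXiv:1310.6406.

[2] P. Balbiani, A. Baltag, H. van Ditmarsch, A. Herzig, T. Hoshi and T. de Lima. 'Knowable' as 'known after an announcement'. *Review of Symbolic Logic* 1 (2008), 305–334.

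[3] P. Balbiani and H. van Ditmarsch. A simple proof of the completeness of APAL. arXiv:1409.2612, 2014.

[4] A. Baltag and L. S. Moss. Logics for epistemic programs. *Synthese* 139 (2004), 165–224.

[5] A. Baltag, L. S. Moss and S. Solecki. The logic of public announcements, common knowledge, and private suspicions. *Proceedings of TARK*, 1998. Extended version: CWI Report SEN-R9922, 1999.

[6] A. Baltag, L. S. Moss and S. Solecki. Logics for epistemic actions: completeness, decidability, expressivity. arXiv:2203.06744, 2022.

[7] J. van Benthem, J. van Eijck and B. Kooi. Logics of communication and change. *Information and Computation* 204 (2006), 1620–1662.

[8] T. Charrier and F. Schwarzentruber. Complexity of dynamic epistemic logic with common knowledge. *Advances in Modal Logic* 12, 2018.

[9] H. van Ditmarsch, W. van der Hoek and B. Kooi. *Dynamic Epistemic Logic*. Synthese Library 337, Springer, 2007.

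[10] D. Kozen and R. Parikh. An elementary proof of the completeness of PDL. *Theoretical Computer Science* 14 (1981), 113–118.

[11] C. Lutz. Complexity and succinctness of public announcement logic. *Proceedings of AAMAS*, 2006.

[12] J. Plaza. Logics of public communications. *Proceedings of the 4th ISMIS*, 1989, 201–216.

[13] Y. Wang and G. Aucher. An alternative axiomatization of DEL and its applications. *Proceedings of IJCAI*, 2013.
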